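\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}

\title{The order of the reductions of an algebraic number\\ via two linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a number field $K$, an element $a\in K^\times$ and a prime number $\ell$. Perucca determined, in all cases, the density of the primes of $K$ modulo which the order of $a$ is coprime to $\ell$ (or has a given $\ell$-adic valuation). We give a short proof of these formulas. Over $K(\zeta_{2\ell})$ the density is the probability that $|f|_\ell\leq |g|_\ell$ at a random point of $\Z_\ell^2$, for two explicit linear forms $f$ and $g$, and one change of variables computes this probability. The degrees of the extensions $K(\zeta_{\ell^m},\sqrt[\ell^n]{a})$ are not needed.
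\end{abstract}

\section{Introduction}

Consider a number field $K$, a prime number $\ell$, and an element $a\in K^\times$ which is not a root of unity. We want the natural density $D_\ell(a)$ of the primes $\p$ of $K$ for which $(a \bmod \p)$ has order coprime to $\ell$. Perucca \cite[thms.~16 and~17]{Perucca} found it for every $K$, $\ell$ and $a$, by determining the degrees in the series
\begin{equation}\label{series}
\sum_{n\geq 0}\Big([K(\zeta_{\ell^n},\sqrt[\ell^n]{a}):K]^{-1}-[K(\zeta_{\ell^{n+1}},\sqrt[\ell^n]{a}):K]^{-1}\Big)
\end{equation}
and summing it case by case. We obtain the same list of formulas (theorems~\ref{odd} and~\ref{even} below) from a single computation. As in \cite{Perucca}, an element of $K^\times$ is called strongly indivisible if it is not an $\ell$-th power in $K$, even up to a root of unity.

\begin{thm}\label{main}
Suppose that $\zeta_{2\ell}\in K$. Let $\zeta$, of order $\ell^t$, generate the roots of unity of $\ell$-power order in $K$. Write $a=b^{\ell^d}\zeta^k$ with $b$ strongly indivisible, $d\geq 0$ and $k\in\Z$, and put $h=\min(d,v_\ell(k))$. Then $D_\ell(a)$ exists and equals the Haar measure of the set
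$$\{(x,y)\in\Z_\ell^2:\ |\ell^dx+ky|_\ell\leq|\ell^ty|_\ell\}\,.$$
Explicitly,
$$D_\ell(a)=\begin{cases}
\frac{\ell}{\ell+1}\cdot\ell^{2h-d-t} & \text{if } h<t\\[4pt]
1-\frac{1}{\ell+1}\cdot\ell^{t-d} & \text{if } h\geq t\,.
\end{cases}$$
\end{thm}

For a general number field we apply this result over $K(\zeta_{2\ell})$. Among the consequences are the two statements that open Perucca's paper:

\begin{thm}[{\cite[thms.~1 and~2]{Perucca}}]\label{intro}
\leavevmode
\begin{enumerate}
\item Suppose that $\zeta_\ell\notin K$ and $\zeta_{\ell^2}\notin K(\zeta_\ell)$, and take $d$ maximal with $a\in K^{\times\ell^d}$. Then
$$D_\ell(a)=1-\frac{1}{[K(\zeta_\ell):K]}\cdot\frac{\ell^{1-d}}{\ell+1}\,.$$
\item Suppose that $\zeta_{2\ell}\in K$. Then one of $D_\ell(a)$ and $1-D_\ell(a)$ has the form $\frac{1}{\ell^n(\ell+1)}$ with an integer $n\geq 0$.
\end{enumerate}
\end{thm}

The point of the proof is to adjoin the $\ell^n$-th roots of $b$ and of $\zeta$, instead of those of $a$ and of $1$. The two elements $b$ and $\zeta$ then play symmetric roles, and the extension has degree $\ell^{2n}$ without exception. So a Frobenius automorphism has two independent and uniformly distributed coordinates $x$ and $y$. The parameters $d$ and $k$, which cause the case distinctions in \eqref{series}, do not affect the field: they are only the coefficients of a linear form. We thereby bypass the degree formulas \cite[thms.~11 and~13]{Perucca}, Schinzel's theorem on abelian binomials, the description of the subfields of $\Q(\zeta_{2^n})$, and all summations of \eqref{series}.

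The problem was first treated by Hasse \cite{Hasse1,Hasse2}, over $\Q$. Series of inverse degrees are also the method of Moree \cite{Moree} for composite divisors of the order, of Debry and Perucca \cite{DP} for finitely generated subgroups of $K^\times$, and recently of Cera Da Concei\c{c}\~ao \cite{Cera} for Lucas sequences. Closest to our argument is the work of Jones and Rouse \cite{JR}. They detect the order of a reduction through the affine action of Frobenius on division points, and they write the density as an $\ell$-adic integral when the Kummer extensions are maximal; our use of the Chebotarev Density Theorem follows theirs. Lombardo and Perucca \cite{LP} removed the maximality assumption by inserting a constant and a weight function, which have to be determined from the Galois group. With our choice of coordinates no such correction appears. The reduction from $K$ to $K(\zeta_4)$ is due to Debry and Perucca \cite[thm.~3]{DP}, and the change of the divisibility parameters in this extension was studied by Perucca, Sgobba and Tronto \cite{PST}. We prove what we need of both. Beyond basic Galois theory and algebraic number theory, we assume only the Chebotarev Density Theorem.

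Section~\ref{sec:kummer} computes the one degree that we need. Section~\ref{sec:div} provides the decomposition of $a$ and follows it from $K$ to $K(\zeta_{2\ell})$. In section~\ref{sec:vol} we evaluate the Haar measure. In section~\ref{sec:dens} we prove theorem~\ref{main}, deduce the formulas for every number field, and give some examples.

\subsection*{Notation}

We denote by $\zeta_m$ a primitive $m$-th root of unity, and by $K_{2^\infty}$ the union of the fields $K(\zeta_{2^n})$. Throughout,
$$L:=K(\zeta_{2\ell})\,,$$
so $L=K(\zeta_\ell)$ for odd $\ell$ and $L=K(\zeta_4)$ for $\ell=2$. We fix a generator $\zeta$ of the roots of unity of $\ell$-power order in $L$, and call $\ell^t$ its order; thus $t\geq 1$. We write $v_\ell$ for the $\ell$-adic valuation, with $v_\ell(0)=\infty$, and $|z|=\ell^{-v_\ell(z)}$. The Haar measure of total mass $1$ on $\Z_\ell^2$ is denoted by $\vol$.

\section{Towers of Kummer extensions}\label{sec:kummer}

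From Kummer theory we only use the case of prime degree:

\begin{lem}\label{kummer}
Suppose that $\zeta_\ell\in K$ and that $\gamma^\ell=u$, where $u\in K^\times\setminus K^{\times\ell}$. Then $K(\gamma)/K$ has degree $\ell$, and every element of $K^\times$ which is an $\ell$-th power in $K(\gamma)$ lies in $u^{\Z}K^{\times\ell}$.
\end{lem}
\begin{proof}
The extension is Galois and non-trivial, so $\sigma\mapsto\sigma(\gamma)/\gamma$ identifies its Galois group with $\langle\zeta_\ell\rangle$. Let $\sigma$ be a generator. If $c\in K(\gamma)$ and $c^\ell\in K^\times$, then $\sigma(c)/c=(\sigma(\gamma)/\gamma)^i$ for some $i$, and hence $c\gamma^{-i}\in K$.
\end{proof}

We call $u,w\in K^\times$ \emph{independent} in $K$ if $u^iw^j\in K^{\times\ell}$ holds only when $\ell$ divides both $i$ and $j$. The next proof adapts the classical norm argument for the irreducibility of binomials \cite[ch.~VI, \S9]{Lang}.

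\begin{lem}\label{tower}
Suppose that $\zeta_{2\ell}\in K$ and that $u,w$ are independent in $K$. If $\beta^{\ell^m}=u$ and $\omega^{\ell^n}=w$ with $m,n\geq 0$, then $[K(\beta,\omega):K]=\ell^{m+n}$.
\end{lem}
\begin{proof}
We use induction on $m+n$, the case $m+n=0$ being trivial. By symmetry we may assume $m\geq 1$. Put $\gamma=\beta^{\ell^{m-1}}$. Since $[K(\gamma):K]=\ell$, it is enough to show that $\gamma,w$ are independent in $K(\gamma)$.

Let $\gamma^iw^j$ be an $\ell$-th power in $K(\gamma)$. Its norm $\pm u^iw^{j\ell}$ is then an $\ell$-th power in $K$. So is $-1=\zeta_{2\ell}^{\,\ell}$, and therefore $\ell\mid i$. Now $w^j$ is an $\ell$-th power in $K(\gamma)$, so $w^j\in u^\Z K^{\times\ell}$ by lemma~\ref{kummer}, and therefore $\ell\mid j$.
\end{proof}

\section{Strong indivisibility}\label{sec:div}

\begin{defi}
An element $b\in K^\times$ is \emph{strongly indivisible} in $K$ if it is not of the form $c^\ell\xi$, with $c\in K^\times$ and $\xi\in K$ a root of unity.
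\end{defi}

It suffices to consider $\xi$ of $\ell$-power order, since roots of unity of order coprime to $\ell$ are $\ell$-th powers. If $b$ is strongly indivisible and $\ell\nmid i$, then $b^i$ is strongly indivisible. As $\zeta$ is not an $\ell$-th power in $L$, we see that
\begin{equation}\label{indep}
\text{if $b$ is strongly indivisible in $L$, then $b,\zeta$ are independent in $L$.}
\end{equation}

Consider the ways of writing $a=b^{\ell^d}\xi$, with $b\in K^\times$ and $\xi$ a root of unity. The element $b$ is a unit at each prime where $a$ is a unit. By the unit theorem such elements form a finitely generated group, in which $a$ has infinite order, so $d$ is bounded. Take $d$ maximal; then $b$ is strongly indivisible. We can move into $b$ any factor of $\xi$ which is an $\ell^d$-th power in $K$, so we may assume that $\xi$ has order $\ell^r$ for some $r\geq 0$, and that we are in one of the following situations:
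\begin{itemize}
\item $\zeta_\ell\notin K$ and $a=b^{\ell^d}$, where $d$ is maximal with $a\in K^{\times\ell^d}$;
\item $K=L$, and either $a=b^{\ell^d}$, or $a=b^{\ell^d}\xi$ with $r>\max(0,t-d)$;
\item $\ell=2$ and $\zeta_4\notin K$, and either $a=b^{2^d}$, or $a=-b^{2^d}$ with $d>0$.
\end{itemize}
Theorems~\ref{odd} and~\ref{even} cover all of them.

\begin{lem}\label{lift}
Let $b$ be strongly indivisible in $K$.
\begin{enumerate}
\item If $\ell$ is odd, then $b$ is strongly indivisible in $L$.
\item Let $\ell=2$ and $\zeta_4\notin K$. If $\sqrt b\notin K_{2^\infty}$, then $b$ is strongly indivisible in $L$. If $\sqrt b\in K_{2^\infty}$, then $b=c^2\zeta$ with $c$ strongly indivisible in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be the norm from $L$ to $K$, and let $\xi$ stand for a power of $\zeta$.

\emph{Proof of 1.} If $b=c^\ell\xi$ with $c\in L$, then $b^{[L:K]}=N(c)^\ell N(\xi)$. This is impossible because $[L:K]$ divides $\ell-1$.

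\emph{Proof of 2.} If $b=c^2\xi$ with $c\in L$, then $\sqrt b\in K_{2^\infty}$. This gives the first assertion. Now suppose that $\sqrt b\in K_{2^\infty}$. Then $L(\sqrt b,\omega)=L(\omega)$ for some $n$ and some $2^n$-th root $\omega$ of $\zeta$. By \eqref{indep} and lemma~\ref{tower}, the element $b$ is not strongly indivisible in $L$, so $b=c^2$ or $b=c^2\zeta$ with $c\in L$. The first option would give $b\in\pm K^{\times 2}$, by lemma~\ref{kummer} with $u=-1$, so the second holds. Finally, if $c=z^2\xi$ with $z\in L$, then $b^2=N(z)^4N(\xi^2\zeta)$. This makes $b/N(z)^2$ a root of unity, contrary to the assumption on $b$.
\end{proof}

\section{Evaluating an $\ell$-adic volume}\label{sec:vol}

For a linear form $f$ over $\Q_\ell$ in the variables $x,y$, let $\|f\|$ be the larger of the absolute values of its two coefficients.

\begin{lem}\label{volume}
Let $f,g$ be linearly independent linear forms, and let $\Delta$ be the absolute value of their determinant. Then
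$$\vol\{(x,y)\in\Z_\ell^2:\ |f|\leq|g|\}=\begin{cases}
\dfrac{\ell}{\ell+1}\cdot\dfrac{\Delta}{\|f\|^2} & \text{if } \|f\|>\|g\|\\[12pt]
1-\dfrac{1}{\ell+1}\cdot\dfrac{\Delta}{\|g\|^2} & \text{if } \|f\|\leq\|g\|\,.
\end{cases}$$
\end{lem}
\begin{proof}
Suppose that $\|f\|>\|g\|$. Neither side changes if we multiply $f$ and $g$ by the same non-zero scalar, or if we make a substitution in $\GL_2(\Z_\ell)$. So we may assume that $f=x$ and $g=\lambda x+\kappa y$, where $|\lambda|<1$ and $|\kappa|=\Delta<1$. By the ultrametric inequality, $|x|\leq|\lambda x+\kappa y|$ is equivalent to $|x|\leq|\kappa y|$. For fixed $y$, the $x$ with this property form a subset of $\Z_\ell$ of measure $\Delta|y|$. The volume is thus $\Delta\cdot I$, where $I=\int_{\Z_\ell}|y|\,dy$. Separating the units from the multiples of $\ell$ gives $I=(1-\ell^{-1})+\ell^{-2}I$, so $I=\ell/(\ell+1)$.

Suppose that $\|f\|\leq\|g\|$. Apart from the origin, the complement of our set is given by $|g|\leq|\ell f|$. The first case applies to the pair $g,\ell f$, whose determinant has absolute value $\Delta/\ell$.
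\end{proof}

\section{The density of the reductions with order coprime to $\ell$}\label{sec:dens}

We use the Chebotarev Density Theorem in the following form \cite[\S2]{Serre}. If $F/K$ is a finite Galois extension and $C\subseteq\Gal(F/K)$ is stable under conjugation, then the number of unramified primes of $K$ of norm at most $X$ with Frobenius in $C$ is
$$\Big(\frac{\#C}{[F:K]}+o(1)\Big)\frac{X}{\log X}\,.$$
For $F=K$ this is the Prime Ideal Theorem. We write $q$ for the norm of the prime $\p$, and we freely discard finitely many primes.

\begin{rem}
The order of $(a\bmod\p)$ has $\ell$-adic valuation at most $n$ exactly when the order of $(a^{\ell^n}\bmod\p)$ is coprime to $\ell$. So the valuation $n\geq 1$ occurs with density $D_\ell(a^{\ell^n})-D_\ell(a^{\ell^{n-1}})$, and the formulas below also settle the problem of a prescribed valuation.
\end{rem}

\begin{proof}[Proof of theorem~\ref{main}]
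Here $K=L$. Put
$$f=\ell^dx+ky\,,\qquad g=\ell^ty\,,\qquad Z=\{(x,y)\in\Z_\ell^2:\ |f|\leq|g|\}\,,$$
and let $S$ be the set of primes modulo which the order of $a$ is coprime to $\ell$.

Fix $n>t$, and choose $\beta,\omega$ with $\beta^{\ell^n}=b$ and $\omega^{\ell^n}=\zeta$. Then $\omega$ has order $\ell^{n+t}$ and $\eta:=\omega^{\ell^t}$ has order $\ell^n$, so $F:=K(\beta,\omega)$ is Galois over $K$. An automorphism $\sigma\in\Gal(F/K)$ is determined by the pair $(x,y)$ modulo $\ell^n$ such that
$$\sigma(\beta)=\eta^x\beta\,,\qquad\sigma(\omega)=\eta^y\omega\,.$$
By \eqref{indep} and lemma~\ref{tower} we have $[F:K]=\ell^{2n}$. So these coordinates identify $\Gal(F/K)$, as a set, with $(\Z/\ell^n\Z)^2$.

Let $\p\nmid\ell$ be unramified in $F$ and such that $b$ is a unit at $\p$. Let $(x,y)\in\Z_\ell^2$ represent the Frobenius of a prime $\PP$ of $F$ over $\p$, and evaluate $f,g$ at this point. The element $\alpha:=\beta^{\ell^d}\omega^k$ satisfies $\alpha^{\ell^n}=a$, and the definition of the Frobenius gives
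$$\alpha^{q-1}\equiv\eta^{f}\,,\qquad\omega^{q-1}\equiv\omega^{g}\pmod\PP\,.$$
Roots of unity of $\ell$-power order stay distinct modulo $\PP$, so $q-1\equiv g\pmod{\ell^n}$. Suppose that $\ell^n\nmid g$. Then $q-1$ and $g$ have the same valuation $e<n$. The prime $\p$ belongs to $S$ if and only if $a^{(q-1)/\ell^e}\equiv 1\pmod\p$, and we have
$$a^{(q-1)/\ell^e}=\alpha^{(q-1)\ell^{n-e}}\equiv\eta^{\ell^{n-e}f}\pmod\PP\,.$$
Hence $\p\in S$ if and only if $\ell^e\mid f$, that is, if and only if $(x,y)\in Z$.

The set $E\subseteq\Z_\ell^2$ defined by $\ell^n\mid g$ has volume $\ell^{t-n}$. Both $E$ and $Z\setminus E$ are unions of residue classes modulo $\ell^n$, so we may view them as subsets of $\Gal(F/K)$. We have shown that the Frobenius lies in $E$ exactly when $\ell^n\mid q-1$, and in $Z\setminus E$ exactly when $\ell^n\nmid q-1$ and $\p\in S$. These conditions do not depend on $\PP$, and every automorphism is the Frobenius of infinitely many primes, so both subsets are stable under conjugation. By the Chebotarev Density Theorem, the lower and upper densities of $S$ lie between $\vol(Z\setminus E)$ and $\vol(Z\cup E)$, and thus within $\ell^{t-n}$ of $\vol(Z)$. As $n$ is arbitrary, $S$ has density $\vol(Z)$.

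The explicit value is given by lemma~\ref{volume}, with $\|f\|=\ell^{-h}$, $\|g\|=\ell^{-t}$ and $\Delta=\ell^{-d-t}$.
\end{proof}

For an arbitrary number field $K$, let $D_\ell^L(a)$ be the density computed among the primes of $L$. It exists by theorem~\ref{main}.

\begin{lem}[{cf.\ \cite[thm.~3]{DP}}]\label{descent}
The density $D_\ell(a)$ exists, and
$$D_\ell(a)=\rho+\frac{D_\ell^L(a)}{[L:K]}\,.$$
If $\ell$ is odd or $\zeta_4\in K$, then $\rho=1-[L:K]^{-1}$. If $\ell=2$ and $\zeta_4\notin K$, then $\rho=\frac12$ when $a$ is a square in $K$, $\rho=0$ when $-a$ is a square in $K$, and $\rho=\frac14$ otherwise.
\end{lem}
\begin{proof}
We may assume $L\neq K$. A prime of $K$ which splits completely in $L$ lies under $[L:K]$ primes with the same residue field. The other unramified primes of $L$ have residue degree at least $2$, so $O(\sqrt X)$ of them have norm at most $X$. By the Prime Ideal Theorem for $K$ and for $L$, the split primes therefore contribute $D_\ell^L(a)/[L:K]$.

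The remaining primes $\p\nmid 2\ell$ of $K$ are those with $q\not\equiv 1\pmod{2\ell}$, and they have density $1-[L:K]^{-1}$. If $\ell$ is odd, then $\ell\nmid q-1$, so all of them count. If $\ell=2$, then $q\equiv 3\pmod 4$, so $(a\bmod\p)$ has odd order if and only if it is a square. We are then counting the primes which are inert in $K(\zeta_4)$ and split completely in $K(\sqrt a)$. Their density is $\frac12$, $0$ or $\frac14$, according as $K(\sqrt a)$ is $K$, is $K(\zeta_4)$, or is another quadratic extension.
\end{proof}

\subsection{The case where $\ell$ is odd or $\zeta_4\in K$}

In this case $L=K(\zeta_\ell)$, so $t$ is maximal with $\zeta_{\ell^t}\in K(\zeta_\ell)$.

\begin{thm}[{\cite[thm.~16]{Perucca}}]\label{odd}
Suppose that $\ell$ is odd or $\zeta_4\in K$, and let $b$ be strongly indivisible in $K$.
\begin{enumerate}
\item For $a=b^{\ell^d}$, whether or not $\zeta_\ell\in K$,
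$$D_\ell(a)=\begin{cases}
1-\frac{1}{[L:K]}\big(1-\frac{\ell}{\ell+1}\cdot\ell^{d-t}\big) & \text{if } d\leq t\\[4pt]
1-\frac{1}{[L:K]}\cdot\frac{1}{\ell+1}\cdot\ell^{t-d} & \text{if } d\geq t\,.
\end{cases}$$
\item For $\zeta_\ell\in K$ and $a=b^{\ell^d}\xi$, where $\xi\in K$ has order $\ell^r$ with $r>\max(0,t-d)$,
$$D_\ell(a)=\frac{\ell}{\ell+1}\cdot\ell^{-2r+t-d}\,.$$
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Proof of 1.} The element $b$ is strongly indivisible in $L$, by lemma~\ref{lift} if $\ell$ is odd and because $L=K$ otherwise. Apply theorem~\ref{main} over $L$, with $k=0$ and $h=d$, and then lemma~\ref{descent}. The two expressions agree for $d=t$.

\emph{Proof of 2.} We have $K=L$ and $\xi=\zeta^k$ with $v_\ell(k)=t-r<\min(t,d)$. Apply theorem~\ref{main} with $h=t-r$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intro}]
In the first assertion $\ell$ is odd, $t=1$, and $a=b^{\ell^d}$ with $b$ strongly indivisible. Use part 1 of theorem~\ref{odd}, taking its first line for $d=0$ and its second line for $d\geq 1$. The second assertion follows from theorem~\ref{main}, with $n=(d-h)+(t-1-h)$ if $h<t$ and with $n=d-t$ if $h\geq t$.
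\end{proof}

\subsection{The case where $\ell=2$ and $\zeta_4\notin K$}

Now $L=K(\zeta_4)$, and $t\geq 2$ is the integer called $s$ in \cite{Perucca}.

\begin{thm}[{\cite[thm.~17]{Perucca}}]\label{even}
Suppose that $\ell=2$ and $\zeta_4\notin K$, and let $b$ be strongly indivisible in $K$. Put $\epsilon=\frac12$ if $\sqrt b\in K_{2^\infty}$, and $\epsilon=1$ if not.
\begin{enumerate}
\item For $a=b^{2^d}$,
$$D_2(a)=\begin{cases}
\frac14+\frac\epsilon3\cdot 2^{-t} & \text{if } d=0\\[4pt]
\frac12+\frac\epsilon3\cdot 2^{d-t} & \text{if } 0<d<t\\[4pt]
1-\frac\epsilon6\cdot 2^{t-d} & \text{if } d\geq t\,.
\end{cases}$$
\item For $a=-b^{2^d}$ with $d>0$,
$$D_2(a)=\begin{cases}
\frac\epsilon3\cdot 2^{d-t}=D_2(-a)-\frac12 & \text{if } d<t-1\\[4pt]
\frac{1}{6\epsilon}=D_2(-a)-\frac\epsilon2 & \text{if } d=t-1\\[4pt]
\frac{\epsilon}{12}\cdot 2^{t-d}=D_2(-a)-1+\frac\epsilon4\cdot 2^{t-d} & \text{if } d\geq t\,.
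\end{cases}$$
\end{enumerate}
\end{thm}
\begin{proof}
Write the sign of $a=\pm b^{2^d}$ as $\zeta^j$, with $j=0$ or $j=2^{t-1}$. By lemma~\ref{lift}, a decomposition of $a$ over $L$ as in theorem~\ref{main} is
$$a=b^{2^d}\zeta^{j}\quad\text{if }\epsilon=1\,,\qquad\qquad a=c^{2^{d+1}}\zeta^{2^d+j}\quad\text{if }\epsilon=\tfrac12\,.$$
Accordingly $h=\min(d,v_2(j))$ or $h=\min(d+1,v_2(2^d+j))$. In both cases theorem~\ref{main} and lemma~\ref{descent} give
\begin{equation}\label{two}
D_2(a)=\rho+\begin{cases}
\frac\epsilon3\cdot 2^{2h-d-t} & \text{if } h<t\\[4pt]
\frac12-\frac\epsilon6\cdot 2^{t-d} & \text{if } h\geq t\,.
\end{cases}
\end{equation}

\emph{Proof of 1.} Here $j=0$, so $h=d$. Substitute this in \eqref{two}, with $\rho=\frac14$ if $d=0$ and $\rho=\frac12$ if $d>0$.

\emph{Proof of 2.} Here $j=2^{t-1}$ and $\rho=0$. If $d<t-1$ then $h=d$, and if $d\geq t$ then $h=t-1$; the first line of \eqref{two} gives the stated values. If $d=t-1$, then $h=t-1$ for $\epsilon=1$ and $h=t$ for $\epsilon=\frac12$, and \eqref{two} gives $\frac16$ and $\frac13$ respectively. The expressions involving $D_2(-a)$ follow by comparing with part 1.
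\end{proof}

Table~\ref{examples} illustrates the method for $K=\Q$ and $\ell=2$. We take $\zeta=\zeta_4$, so that $g=4y$ and $2=(1-\zeta)^2\zeta$. For instance, Hasse's value $D_2(2)=\frac{7}{24}$ is $\frac14$ plus half the probability that $|2x+y|\leq|4y|$. The values agree with tables~1 and~3 of \cite{Perucca}.

\begin{table}[ht]
\caption{Examples over $\Q$ with $\ell=2$.}\label{examples}
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$a$ & $3$ & $2$ & $-2$ & $4$ & $-4$ & $16$ & $-16$\\
\hline
$f$ & $x$ & $2x+y$ & $2x+3y$ & $4x+2y$ & $4x+4y$ & $8x+4y$ & $8x+6y$\\
\hline
$D_2^L(a)$ & $1/6$ & $1/12$ & $1/12$ & $1/6$ & $2/3$ & $5/6$ & $1/12$\\
\hline
$\rho$ & $1/4$ & $1/4$ & $1/4$ & $1/2$ & $0$ & $1/2$ & $0$\\
\hline
$D_2(a)$ & $1/3$ & $7/24$ & $7/24$ & $7/12$ & $1/3$ & $11/12$ & $1/24$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
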